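# Stability of Diophantine exponents for all nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aka, Breuillard, Rosenzweig and de Saxcé proved that the Diophantine exponent of $k$ random elements of a rational nilpotent Lie group is eventually a rational function of $k$. They conjectured that for every Diophantine nilpotent Lie group the exponent has a rational limit. We prove the stability theorem itself for every connected Diophantine nilpotent Lie group and every left-invariant geodesic metric, with an explicit formula. This settles the conjecture. Examples show that the exponent can be transcendental before it stabilizes, and that almost every tuple can be badly approximable.

## 1. Introduction

Let $G\ne1$ be a connected nilpotent real Lie group of class $s$, with a left-invariant geodesic metric $d$ inducing its topology. A tuple $\mathbf g\in G^k$ generates a group $\Gamma$, with word length $\ell$ and growth function $V$. The tuple is *$\beta$-Diophantine* if, for some $c>0$,
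$$d(\gamma,1)\ge c\,V(\ell(\gamma))^{-\beta}\qquad(\gamma\in\Gamma\setminus\{1\}).$$
Let $\beta(\mathbf g)$ be the infimum of such $\beta$, and let $\hat\beta_k$ denote its almost sure value. The group $G$ is *Diophantine* if $\beta(\mathbf g)<\infty$ almost everywhere for every $k$.

### Previous results

* Aka, Breuillard, Rosenzweig and de Saxcé [1] characterized Diophantine nilpotent groups by their laws. For such groups with a Riemannian metric they proved $1/\dim G^{(s)}\le\liminf\hat\beta_k\le\limsup\hat\beta_k\le s$.
* Their main theorem in [2, Theorem 1.13] assumes that $G$ is simply connected and that both $G$ and $d$ are rational. It says that $\hat\beta_k\in\mathbb Q$, and that $\hat\beta_k$ is eventually given by an element of $\mathbb Q(k)$. The argument also applies when the laws of $G$ are rational and its relatively free Lie algebra is multiplicity-free. It rests on a formula, in terms of rational pencils, for the exponent of a manifold of matrices defined over $\mathbb Q$.
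* Breuillard and de Saxcé [3] extended that formula to manifolds defined over $\overline{\mathbb Q}$, using the subspace theorem. They also proved a Roth-type theorem for nilpotent groups.

For general Diophantine $G$, Conjecture 1.15 of [2] asserts that $\lim\hat\beta_k$ exists and is rational. To our knowledge, even the existence of the limit was open.

### New results

**Theorem 1.** *For every $(G,d)$ as above, exactly one of the following holds.*

*(a) $\hat\beta_k=\infty$ for all $k\ge s$.*

*(b) $G$ is Diophantine, and there are $k_0$ and polynomials $a,\eta\in\mathbb Q[k]$ of degree $s$ such that*
$$\hat\beta_k=a(k)/\eta(k)\qquad(k\ge k_0).$$
*For these $k$, almost every $k$-tuple satisfies $V(R)\asymp R^{\eta(k)}$ and*
$$d(\gamma,1)\gg\ell(\gamma)^{-a(k)}(\log 2\ell(\gamma))^{-C_k}\qquad(\gamma\ne1).$$

*Only finitely many functions $a/\eta$ occur in each dimension. In particular, Conjecture 1.15 of [2] is true.*

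The polynomial $a$ is given by formula (2) below. The next theorem shows that the restriction to large $k$ is necessary.

**Theorem 2.** *There are simply connected Riemannian nilpotent groups $G_\theta$, $\theta\in\mathbb R\setminus\mathbb Q$, of class $6$ and dimension $832$, with the following property. Let $\tau\in[2,\infty]$ be the irrationality exponent of $\theta$, and put $E=10\binom{k+3}{6}$. For all $k\ge832$,*
$$\hat\beta_k=\frac6{\eta(k)}\left(\max\Big\{\frac{2E}3,\ \frac{E}{1+E/\tau}\Big\}-1\right),$$
*where $\eta(k)=12E+O(k^5)$ does not depend on $\theta$.*

Every $\tau\in[2,\infty]$ occurs. So $\hat\beta_k$ can be transcendental on an arbitrarily long range of $k$, and $k_0$ cannot be bounded in terms of $\dim G$. The limit of $\hat\beta_k$ is $1/2$ if $\theta$ is Liouville and $1/3$ otherwise. Rational pencils predict $1/3$ in both cases, so the formula of [2] fails for general Diophantine groups, even in the limit.

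Problem (1) in [2, §2] asks whether the set of $\hat\beta_k$-Diophantine tuples is null or conull, and suggests that it is null when $k>\dim G/[G,G]$. Both cases occur.

**Theorem 3.** *(a) For a simply connected rational $G$ with a Riemannian metric, this set is null for all large $k$.*

*(b) There is $\theta$ such that, for $G_\theta$, this set is conull for all $k\ge832$.*

### Method

We use the quantitative non-divergence estimate of Kleinbock and Margulis [8], applied to exponents as in Kleinbock [7] and [2]. We first show that only $\mathrm{GL}_k$-invariant rational subspaces need to be tested. This is a quantitative form of the submodularity argument of [2]. Submodularity of covolumes is used in [6, 10], and related reductions to invariant subspaces appear in [4, 5, 11].

The main new point is the next step. The height of an invariant subspace enters its covolume with a power that tends to infinity with $k$, while the gain from being close to a pencil does not depend on $k$. Hence only approximations of infinite order survive, and these have finitely many numerical types.

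## 2. A formula for polynomial families of matrices

Fix integers $s,n,e\ge1$. For each partition $\lambda$ with $|\lambda|\le s$, including the empty partition, fix an integer $m_\lambda\ge0$. Assume $m_\lambda>0$ for some $\lambda$ with $|\lambda|=s$. Consider the functor on real vector spaces
$$P(\cdot)=\bigoplus_\lambda\mathbb R^{m_\lambda}\otimes S_\lambda(\cdot),$$
where $S_\lambda$ is the Schur functor. The dimension $d_\lambda(k)$ of $S_\lambda(\mathbb R^k)$ is a rational polynomial in $k$ of degree $|\lambda|$.

Fix a basis of each $S_\lambda(\mathbb Q^k)$. Tensoring with the standard bases of the $\mathbb R^{m_\lambda}$ gives a basis of $P(\mathbb R^k)$. Declare it orthonormal, and let $\Delta_k$ be its $\mathbb Z$-span.

Put $w_\lambda=|\lambda|$ for $\lambda\ne\emptyset$, and $w_\emptyset=s$. Fix positive integers $b_1,\dots,b_e$. Define
$$|v|=\max_\lambda\|v_\lambda\|^{1/w_\lambda}\quad(v\in P(\mathbb R^k)),\qquad |y|'=\max_i|y_i|^{1/b_i}\quad(y\in\mathbb R^e).$$

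Let $\mu:P(\mathbb R^n)\to\mathbb R^e$ be an **arbitrary real** linear map. For $X\in\operatorname{Hom}(\mathbb R^k,\mathbb R^n)$ put $\Phi_X=\mu\circ P(X)$. Let $\alpha(X)$ be the infimum of the $\alpha>0$ for which there is $c>0$ with
$$|\Phi_Xv|'\ge c|v|^{-\alpha}\qquad(v\in\Delta_k\setminus\{0\}).\tag{1}$$

A *subfunctor* $W$ will mean a family of rational subspaces $W_\lambda\subset\mathbb R^{m_\lambda}$. Write $W(\mathbb R^k)=\bigoplus W_\lambda\otimes S_\lambda(\mathbb R^k)$. Its *top part* is obtained by keeping only the $\lambda$ with $|\lambda|=s$. Let $H(W_\lambda)\ge1$ be the covolume of $W_\lambda\cap\mathbb Z^{m_\lambda}$ in $W_\lambda$, with $H(0)=1$. Put
$$H(W)=\prod_\lambda H(W_\lambda),\quad H_k(W)=\prod_\lambda H(W_\lambda)^{d_\lambda(k)},\quad \psi_W(k)=\sum_\lambda w_\lambda d_\lambda(k)\dim W_\lambda .$$

For $I\subset\{1,\dots,e\}$ put $b(I)=\sum_{i\in I}b_i$, and let $b_*=\sum_ib_i$. For a real subspace $F\subset\mathbb R^e$ put
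$$\phi(F)=\sum_{j\ge0}\operatorname{rank}\{y_i|_F:b_i>j\}.$$
If the coordinates $(y_i)_{i\in I}$ are independent on $F$, then $|I|\le\dim F$ and $b(I)\le\phi(F)$.

The *type* of a pair $(W,F)$ is $(\psi_W,\dim F,\phi(F))$, where $\psi_W$ is viewed as a polynomial. There are finitely many types. Put
$$\operatorname{err}(W,F)=\sup\{\operatorname{dist}(\mu w,F):w\in W(\mathbb R^n),\ \|w\|\le1\}.$$
The pair is *exact* if this number is zero.

**Definition.** A type is *admissible* if, for every $A>0$, some pair of that type satisfies $\operatorname{err}(W,F)\le(2H(W))^{-A}$.

Types of exact pairs are admissible. For $k\ge s$ define
$$\alpha^*(k)=\max\left\{\frac{\psi(k)-sr}{b}:\ (\psi,r,b)\text{ admissible},\ \psi\ne0\right\}.\tag{2}$$
A term with $b=0$, and hence $r=0$, is read as $+\infty$. If there is no such term, we say that $\alpha^*$ is finite. The exact pair $(P,\mathbb R^e)$ gives $\alpha^*(k)\ge(\psi_P(k)-se)/b_*$. So a finite $\alpha^*$ agrees, for large $k$, with a single rational polynomial of degree $s$.

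**Theorem 4.** *(i) If $k\ge s$, then $\alpha(X)\ge\alpha^*(k)$ for every $X$.*

*(ii) Suppose $\alpha^*$ is finite and $k$ is large. Then there is $C_k$ such that, for almost every $X$,*
$$|\Phi_Xv|'\gg_X|v|^{-\alpha^*(k)}(\log2|v|)^{-C_k}\qquad(v\in\Delta_k\setminus\{0\}).$$
*In particular, $\alpha(X)=\alpha^*(k)$ almost everywhere.*

## 3. Reduction to invariant subspaces

Fix $k\ge s$ and $\alpha>0$, and put $N=\dim P(\mathbb R^k)$. Implied constants may depend on $k$, $\alpha$ and the data of §2. They do not depend on the parameter $Q\ge1$ or on variable subspaces.

Let $D_Q$ act on the $\lambda$-component by $Q^{w_\lambda}$. It commutes with every $P(X)$. Put $\delta_Q=\operatorname{diag}(Q^{\alpha b_i})$ and
$$\|v\|_{X,Q}^2=\|D_Q^{-1}v\|^2+\|\delta_Q\Phi_Xv\|^2.$$
For this norm, let $\operatorname{sys}(X,Q)$ be the length of a shortest nonzero vector of $\Delta_k$. For a rational subspace $Y$, let $\operatorname{cov}_{X,Q}(Y)$ be the covolume of $Y\cap\Delta_k$ in $Y$, with value $1$ for $Y=0$.

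Let $T$ be a linear map from a Euclidean space to $\mathbb R^e$, with rows $T_i$. Put $T_I=\bigwedge_{i\in I}T_i$, with $T_\emptyset=1$, and
$$J(T)^2=\det(1+T^*T)=\sum_I\|T_I\|^2.$$
For any linear map $L$ we have $\|(TL)_I\|\le\|L\|^{|I|}\|T_I\|$. Define
$$T_W=\delta_Q\,\mu\,D_Q|_{W(\mathbb R^n)},\qquad \mathcal C_Q(W)=H_k(W)\,Q^{-\psi_W(k)}J(T_W).$$

The lattice $D_Q^{-1}(\Delta_k\cap W(\mathbb R^k))$ has covolume $H_k(W)Q^{-\psi_W(k)}$, and $u\mapsto(u,Tu)$ has Jacobian $J(T)$. Taking $T=T_W\circ P(X)|_{W(\mathbb R^k)}$ gives
$$\operatorname{cov}_{X,Q}(W(\mathbb R^k))\ll_X\mathcal C_Q(W),\quad\text{with }\asymp_X\text{ if $X$ is surjective}.\tag{3}$$
For the reverse inequality, write $T_W=T\circ P(Z)|_{W(\mathbb R^n)}$, where $Z$ is a right inverse of $X$.

**Lemma 5.** *(i) If $X$ satisfies (1), then $\inf_Q\operatorname{sys}(X,Q)>0$ and $\inf_{Q,W}\mathcal C_Q(W)>0$.*

*(ii) Let $C\ge0$. If $\operatorname{sys}(X,2^j)\ge j^{-C}$ for all large $j$, then for $v\in\Delta_k\setminus\{0\}$,*
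$$|\Phi_Xv|'\gg_X|v|^{-\alpha}(\log2|v|)^{-C(1+\alpha)}.$$

*Proof.* (i) Suppose a nonzero lattice vector has $\|v\|_{X,Q}\le t\le1$. Then $|v|\le Q$ and $|\Phi_Xv|'\le t^{1/b_*}Q^{-\alpha}$, so $t\ge c^{b_*}$. The second assertion follows from Minkowski's theorem and (3).

(ii) The hypothesis forces $\Phi_Xv\ne0$, so we may assume $|v|$ is large. Let $Q=2^j$ be the least power of $2$ exceeding $K|v|(\log|v|)^C$. We have $\|D_Q^{-1}v\|\ll|v|/Q$. For a sufficiently large constant $K$, this gives $\|D_Q^{-1}v\|\le j^{-C}/2$. Hence $\|\delta_Q\Phi_Xv\|\ge j^{-C}/2$, and so $|\Phi_Xv|'\gg j^{-C}Q^{-\alpha}$. ∎

We use the following case of [8, Theorem 5.2]. The goodness hypothesis there holds by the Remez inequality for polynomials (see [1, §2]).

**Quantitative non-divergence.** *Given $p,q,l$ there is $\kappa>0$ with the following property. Let $B\subset\mathbb R^p$ be a ball and $c>0$. Let $h:\mathbb R^p\to\mathrm{GL}_q(\mathbb R)$ have polynomial entries of degree at most $l$. Suppose $\sup_{X\in B}\|h(X)\mathbf w\|\ge c$ for every nonzero exterior product $\mathbf w$ of vectors of $\mathbb Z^q$. Then the set of $X\in B$ for which $h(X)\mathbb Z^q$ has a nonzero vector of norm less than $t$ has measure at most $Ct^\kappa$. Here $C$ depends only on $p,q,l,B,c$.*

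**Proposition 6.** *Let $k\ge\max(n,s)$. There is $\kappa>0$ such that the following holds for every ball $B\subset\operatorname{Hom}(\mathbb R^k,\mathbb R^n)$. If $\mathcal C_Q(W)\ge M>0$ for all subfunctors $W\ne0$, and $\rho=\min(M,M^{1/N})$, then*
$$\operatorname{Leb}\{X\in B:\operatorname{sys}(X,Q)<t\}\ll_B(t/\rho)^\kappa,$$
*uniformly in $Q$, $M$ and $t>0$.*

*Proof.* For rational $Y\subset P(\mathbb R^k)$ put
$$f(Y)=\rho^{-\dim Y}\sup_{X\in B}\operatorname{cov}_{X,Q}(Y).$$
The infimum $m$ of $f$ is positive, because $\operatorname{cov}_{X,Q}(Y)\ge Q^{-sN}$. We claim that $m\gg1$.

The function $X\mapsto\operatorname{cov}_{X,Q}(Y)^2$ is a Gram determinant, so it is a polynomial of degree at most $2sN$. On polynomials of bounded degree, the supremum norms over any two bounded sets with nonempty interior are equivalent. Also $\sup_B|p_1|\sup_B|p_2|\ll\sup_B|p_1p_2|$, by compactness of the unit sphere. Thus the classical inequality
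$$\operatorname{cov}(Y+Y')\operatorname{cov}(Y\cap Y')\le\operatorname{cov}(Y)\operatorname{cov}(Y'),$$
valid in every Euclidean lattice [6], implies
$$f(Y+Y')f(Y\cap Y')\ll f(Y)f(Y').\tag{4}$$

Let $g\in\mathrm{GL}_k(\mathbb Q)$. We have $\|P(g)v\|_{X,Q}\ll_g\|v\|_{Xg,Q}$, and a fixed positive integer multiple of $P(g)$ maps $\Delta_k$ into itself. Comparing suprema over $B$ and $Bg$, we get
$$f(P(g)Y)\ll_g f(Y).\tag{5}$$

Fix $g_1,\dots,g_u\in\mathrm{GL}_k(\mathbb Q)$ such that the $P(g_i)$ span the linear span of $P(\mathrm{GL}_k(\mathbb Q))$. Choose $Y_0$ with $f(Y_0)\le2m$, and put $Y^*=\sum_iP(g_i)Y_0$. By (5), each summand has $f\ll m$. By (4) and $f(Y\cap Y')\ge m$, the bounds $f(Y),f(Y')\ll m$ imply $f(Y+Y')\ll m$. After $u-1$ steps we obtain $f(Y^*)\ll m$.

The subspace $Y^*$ is rational and $\mathrm{GL}_k(\mathbb Q)$-invariant. The modules $S_\lambda(\mathbb Q^k)$ are absolutely irreducible and pairwise non-isomorphic. Hence $Y^*=W(\mathbb R^k)$ for a subfunctor $W$. Apply (3) at one fixed surjective $X\in B$. By the choice of $\rho$, and since $\mathcal C_Q(0)=1$,
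$$m\gg f(Y^*)\gg\rho^{-\dim Y^*}\mathcal C_Q(W)\ge1.$$
This proves the claim.

Now apply quantitative non-divergence to the lattice $\Delta_k\oplus\mathbb Z^e$ and the map
$$h(X)(v,y)=\rho^{-1}(D_Q^{-1}v,\ \delta_Q\Phi_Xv+Ly),\qquad L\ge1.$$
The claim verifies the hypothesis for exterior products of vectors of $\Delta_k$. Every other nonzero integral exterior product satisfies $\|\operatorname{diag}(1,L)\mathbf w\|\ge L$. So all of these satisfy $\sup_B\|h(X)\mathbf w\|\ge1$ once $L$ is large in terms of $B,Q,\rho$. The resulting constants do not depend on $L$. Since $\|h(X)(v,0)\|=\rho^{-1}\|v\|_{X,Q}$, the proposition follows. ∎

## 4. Proof of Theorem 4

Put $\omega_I(W)=\|(\mu|_{W(\mathbb R^n)})_I\|$. These numbers are bounded and do not depend on $k$. Both $\omega_I(W)$ and $J(T_W)$ increase with $W$. Since $\|D_Q^{-1}\|\le1$ and $\|D_Q\|\le Q^s$,
$$Q^{\alpha b(I)}\omega_I(W)\le\|(T_W)_I\|\le Q^{s|I|+\alpha b(I)}\omega_I(W).\tag{6}$$
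Equality holds on the right if $W$ equals its top part.

If the $(y_i)_{i\in I}$ are dependent on $F$, then some unit linear combination of the corresponding rows of $\mu|_{W(\mathbb R^n)}$ has norm at most $\operatorname{err}(W,F)$. In that case
$$\omega_I(W)\ll\operatorname{err}(W,F).\tag{7}$$

### The lower bound

Let $(\psi,r,b)$ be admissible with $\psi\ne0$. Let $\alpha>0$ satisfy $\zeta:=\psi(k)-sr-\alpha b>0$. Given $A$, choose a pair of this type with $\operatorname{err}(W,F)\le h^{-A}$, where $h=2H(W)\ge2$. By (6) and (7),
$$J(T_W)\ll Q^{sr+\alpha b}+h^{-A}Q^{se+\alpha b_*}.$$
Take $Q=h^{A/(se+\alpha b_*)}$. Then
$$\mathcal C_Q(W)\ll h^NQ^{-\zeta}=h^{N-\zeta A/(se+\alpha b_*)},$$
which tends to $0$ as $A\to\infty$. By Lemma 5(i), no $X$ satisfies (1) with this $\alpha$. This proves Theorem 4(i).

### The upper bound

We need a converse to (7).

**Lemma 7.** *There is $K\ge1$, depending only on $\mu$, with the following property. Suppose $\omega_I(W)>0$, and $\omega_{I'}(W)\le\epsilon\,\omega_I(W)$ whenever $b(I')>b(I)$. Then there is $F$ with*
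$$\dim F=|I|,\qquad\phi(F)=b(I),\qquad\operatorname{err}(W,F)\le K\epsilon.$$

*Proof.* Let $\mu_i$ be the rows of $\mu|_{W(\mathbb R^n)}$. For $j\notin I$ write
$$\mu_j=\sum_{i\in I}x_{ji}\mu_i+\nu_j,$$
with $\nu_j$ orthogonal to all $\mu_i$, $i\in I$. Then
$$\omega_{I\cup\{j\}}=\|\nu_j\|\,\omega_I,\qquad\omega_{(I\setminus\{i\})\cup\{j\}}\ge|x_{ji}|\,\omega_I.$$
Hence $\|\nu_j\|\le\epsilon$, and $|x_{ji}|\le\epsilon$ whenever $b_i<b_j$. Define $F$ by the equations
$$y_j=\sum_{i\in I,\ b_i\ge b_j}x_{ji}y_i\qquad(j\notin I).$$
On $F$, the forms $y_i$ with $i\in I$ and $b_i>t$ are a basis of the span of all $y_j$ with $b_j>t$. So $\dim F=|I|$ and $\phi(F)=b(I)$.

For $\|w\|\le1$, compare $\mu w$ with the point of $F$ having the same $I$-coordinates. Each other coordinate differs by at most $\epsilon(e\|\mu\|+1)$. ∎

Assume $\alpha^*$ is finite. There are finitely many types, so we can fix $A\ge1$, **independent of $k$**, such that every pair with $\operatorname{err}(W,F)\le(2H(W))^{-A}$ has admissible type. Put
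$$\epsilon_W=K^{-1}(2H(W))^{-A}\le1.$$
Let $k\ge\max(n,s)$ be so large that $\alpha:=\alpha^*(k)$ satisfies
$$\alpha\ge se+Asm_\emptyset+\sum_{|\lambda|<s}w_\lambda m_\lambda d_\lambda(k),\tag{8}$$
and that
$$d_\lambda(k)\ge A(b_*+1)\qquad(1\le|\lambda|\le s).\tag{9}$$
This is possible because $\alpha^*(k)\gg k^s$, while the right side of (8) is $O(k^{s-1})$. By (2), every admissible type satisfies
$$\psi(k)\le sr+\alpha b.\tag{10}$$

**Claim.** $\mathcal C_Q(W)\gg1$, uniformly in $Q$ and $W$.

Write $H(W)=H_0H_+$, where $H_0=H(W_\emptyset)$. If $H_0>Q^{sm_\emptyset}$, then replacing $W_\emptyset$ by $0$ decreases $\mathcal C_Q(W)$. So we may assume $H_0\le Q^{sm_\emptyset}$.

Let $U$ be the top part of $W$. Choose $I$ maximizing $\omega_I(U)\epsilon_U^{-b(I)}$. Comparison with the empty set gives $\omega_I(U)\ge\epsilon_U^{b_*}$. Since $H(U)\le H_+$, condition (9) yields
$$H_k(W)\,\omega_I(U)\gg H_+^A.\tag{11}$$
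The $b_i$ are integers, so maximality also gives $\omega_{I'}(U)\le\epsilon_U\omega_I(U)$ whenever $b(I')>b(I)$. By Lemma 7, the type $(\psi_U,|I|,b(I))$ is admissible. Thus (10) gives
$$\psi_U(k)\le se+\alpha b(I).\tag{12}$$
Note that $\omega_I(W)\ge\omega_I(U)>0$. There are two cases.

*Case 1: $\omega_{I'}(W)\le\epsilon_W\omega_I(W)$ whenever $b(I')>b(I)$.* By Lemma 7, $(\psi_W,|I|,b(I))$ is admissible. Use $J(T_W)\ge J(T_U)$ and the equality case of (6), then (10) and (11):
$$\mathcal C_Q(W)\ge H_k(W)\,\omega_I(U)\,Q^{s|I|+\alpha b(I)-\psi_W(k)}\gg1.$$

*Case 2: some $I'$ with $b(I')\ge b(I)+1$ has $\omega_{I'}(W)>\epsilon_W\omega_I(W)$.* By the left inequality in (6), then (11) and (12),
$$\begin{aligned}\mathcal C_Q(W)&\ge H_k(W)\,\omega_I(U)\,\epsilon_W\,Q^{\alpha b(I)+\alpha-\psi_W(k)}\\&\gg H_0^{-A}\,Q^{\alpha-se-(\psi_W(k)-\psi_U(k))}.\end{aligned}$$
The last expression is at least $1$, by (8) and $H_0\le Q^{sm_\emptyset}$. This proves the claim.

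Apply Proposition 6 with $Q=2^j$, $t=j^{-2/\kappa}$ and a constant $M$. By Borel–Cantelli, almost every $X$ satisfies $\operatorname{sys}(X,2^j)\ge j^{-2/\kappa}$ for all large $j$. Lemma 5(ii) completes the proof of Theorem 4. ∎

**Remark 8.** *If $\mu$ is rational and $0<\alpha^*(k)<\infty$, then the maximum in (2) is attained by an exact pair.*

Indeed, $H(W)^2$ times the orthogonal projection onto $W(\mathbb R^n)$ is an integer matrix. So the Gram determinant $\omega_I(W)^2$ is either zero or $\gg H(W)^{-2e}$. Take a pair of maximizing type with $\operatorname{err}(W,F)\le(2H(W))^{-A'}$ and $A'$ large. By (7), coordinates that are dependent on $F$ are dependent on $F'=\mu(W(\mathbb R^n))$. Hence $\dim F'\le\dim F$ and $\phi(F')\le\phi(F)$, and $(W,F')$ attains the maximum.

## 5. Proof of Theorem 1

**The metric.** Let $\mathfrak g$ be the Lie algebra of $G$, and put $n=e=\dim\mathfrak g$. Write $G=\tilde G/\exp\Lambda$, where $\tilde G$ is simply connected and $\Lambda$ is a discrete subgroup of the centre of $\mathfrak g$. By Berestovskii's theorem and the ball–box estimate (see [2, §7]), there are a basis of $\mathfrak g$ and integers $1\le b_i\le s$ such that $d(\exp y,1)\asymp|y|'$ near $0$. For a Riemannian metric, any basis works, with all $b_i=1$. Identify $\mathfrak g$ with $\mathbb R^n$ by this basis. Then
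$$\min\{1,d(\exp y,1)\}\asymp\min\Big\{1,\min_{z\in\Lambda}|y+z|'\Big\}.\tag{13}$$

**The functor.** The free $s$-step nilpotent Lie algebra functor decomposes over $\mathbb Q$ as
$$\mathcal F=\bigoplus_{1\le|\lambda|\le s}M_\lambda\otimes S_\lambda,$$
with finite-dimensional $\mathbb Q$-spaces $M_\lambda$. Let $\mathrm{ev}:\mathcal F(\mathfrak g)\to\mathfrak g$ be the homomorphism extending the identity. A tuple $X\in\mathfrak g^k$ is a linear map $\mathbb R^k\to\mathfrak g$. The value of $\xi\in\mathcal F(\mathbb R^k)$ at this tuple is $\xi(X)=\mathrm{ev}(\mathcal F(X)\xi)$. Put
$$L_\lambda=\{m\in M_\lambda:\mathrm{ev}(m\otimes S_\lambda(\mathfrak g))=0\}.$$

Let $k\ge s$. The rational laws of $\mathfrak g$ in $k$ letters form a $\mathrm{GL}_k(\mathbb Q)$-submodule of $\mathcal F(\mathbb Q^k)$. As $X$ varies, the images of $S_\lambda(X)$ span $S_\lambda(\mathfrak g)$, because this is a quotient of $\mathfrak g^{\otimes|\lambda|}$. So that submodule is $\bigoplus L_\lambda\otimes S_\lambda(\mathbb Q^k)$. Define
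$$P^+=\bigoplus_{\lambda\ne\emptyset}(M_\lambda/L_\lambda)\otimes S_\lambda,\qquad P=P^+\oplus(\Lambda\otimes\mathbb R).$$
Choose bases of the $M_\lambda/L_\lambda$ and a $\mathbb Z$-basis of $\Lambda$. Then $P$ is as in §2, with $\Delta_k=\Delta_k^+\oplus\Lambda$. Its top degree is $s$, since $\mathfrak g$ has class $s$. Let $\mu$ be induced by $\mathrm{ev}$ on $P^+(\mathfrak g)$ and by the inclusion on $\Lambda\otimes\mathbb R$. Thus
$$\Phi_X(\xi,z)=\xi(X)+z.$$

**Words.** We use the following facts from [2, §7.2], which hold without any rationality assumption. There is a positive integer $C$ such that:

* every word map of length $l$ on $\tilde G^k$ has the form $\exp(\xi(X)/C)$, with $\xi\in\Delta_k^+$ and $|\xi|\ll l$;
* for every $\xi\in\Delta_k^+$, the map $\exp(C\xi(X))$ is a word map of length $\ll|\xi|$;
* the group of word maps has growth $\asymp R^{\eta(k)}$, where $\eta=\psi_{P^+}$.

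The lattice used in [2] is commensurable with $\Delta_k^+$, which affects only the constants.

For $(\xi,z)\in\Delta_k\setminus\{0\}$, the polynomial $X\mapsto\xi(X)+z$ is nonzero. So $\Phi_X$ is injective on $\Delta_k$ for almost every $X$. Fix such an $X$, and let $\mathbf g=(\exp X_i)_i\in G^k$. By the first fact, $\Gamma$ is isomorphic to the group of word maps. Hence $V(R)\asymp R^{\eta(k)}$.

Suppose $\gamma=\exp(\xi(X)/C)\ne1$ is close to $1$. By (13), there is $z\in\Lambda$ such that $v=(\xi,Cz)$ satisfies $|\Phi_Xv|'\ll d(\gamma,1)$. Necessarily $\|z\|\ll|\xi|^s$. Since $w_\emptyset=s$, we get $0<|v|\ll\ell(\gamma)$.

Conversely, suppose $v=(\xi,z)\ne0$ and $\Phi_Xv$ is small. Then $\xi\ne0$, because $\Lambda$ is discrete. The element $\gamma=\exp(C\xi(X))=\exp(C\Phi_Xv)$ of $\Gamma$ is nontrivial. It satisfies $\ell(\gamma)\ll|v|$ and $d(\gamma,1)\ll|\Phi_Xv|'$.

It follows that
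$$\mathbf g\text{ is }(\alpha/\eta(k))\text{-Diophantine}\iff X\text{ satisfies (1) for some }c>0.\tag{14}$$
Lower bounds with logarithmic factors transfer in the same way.

If $\alpha^*=\infty$, Theorem 4(i) gives alternative (a). Otherwise Theorem 4 gives the assertions of (b) for large $k$, with $a$ the polynomial that eventually equals $\alpha^*$. A polynomial lower bound for $d(\gamma,1)$ passes to subtuples, so $G$ is then Diophantine.

Finally, $s$, the $m_\lambda$ and the $b_i$ are bounded in terms of $\dim G$. Hence only finitely many $a$ and $\eta$ occur in each dimension. The limit of $\hat\beta_k$ is the ratio of their leading coefficients, which is rational. ∎

## 6. The groups $G_\theta$

Take $s=6$ and $\lambda=(4,1,1)$. The hook-content formula gives $d_\lambda(k)=E$. By the Kraśkiewicz–Weyman theorem [9, Chapter 8], $\dim M_\lambda$ is the number of standard tableaux of shape $\lambda$ with major index $1$ modulo $6$. Standard tableaux of this shape correspond, through their descent sets, to two-element subsets of $\{1,\dots,5\}$. Only $\{2,5\}$ and $\{3,4\}$ qualify, so $M_\lambda\cong\mathbb Q^2$.

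Choose independent linear forms $f_1,f_2$ on $S_\lambda(\mathbb R^5)$. Define a surjection $\nu_\theta$ from the degree $6$ part of $\mathcal F(\mathbb R^5)$ to $\mathbb R^3$ by
$$\nu_\theta((x,y)\otimes u)=\big(xf_1(u),\ (y-\theta x)f_1(u),\ (y-\theta x)f_2(u)\big)$$
on the $\lambda$-component, and by zero on the other components. Let $\mathfrak g=\mathcal F(\mathbb R^5)/\ker\nu_\theta$. Let $G_\theta$ be the corresponding simply connected group, with a left-invariant Riemannian metric.

The degree $6$ part $\mathfrak z$ of $\mathfrak g$ is $\mathbb R^3$, and $\mathfrak g/\mathfrak z$ is free $5$-step nilpotent on five generators. So $\dim\mathfrak g=5+10+40+150+624+3=832$. We use a graded basis extending the standard basis of $\mathfrak z$.

In degree $6$ we have $\mathrm{ev}=\nu_\theta\circ\mathcal F(\pi)$, where $\pi:\mathfrak g\to\mathbb R^5$ is the abelianization. Hence the top part of $P$ is $\mathbb R^2\otimes S_\lambda$. Next let $|\lambda'|\le5$ and $0\ne m\in M_{\lambda'}\otimes\mathbb R$. Evaluation at the five generators shows that
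$$\mathrm{ev}(m\otimes S_{\lambda'}(\mathfrak g))\not\subset\mathfrak z.\tag{15}$$
So $P$ agrees with $\mathcal F$ in degrees at most $5$. These degrees contribute at most $k+\dots+k^5\le2k^5$ to $\eta(k)$, independently of $\theta$.

### Covolumes

Fix $k\ge832$ and $\alpha>0$, and put $u=\alpha+6$. First let $U\ne0$ be a subfunctor of the top part. If $U$ is the whole top part, then $\mu$ has rank $3$ on it, and
$$\mathcal C_Q(U)\asymp Q^{3u-12E}.\tag{16}$$
Otherwise $U_\lambda$ is spanned by a primitive vector $(q,p)$ of norm $H$. Put $\sigma=|p-\theta q|/H$. The three relevant rows of $\mu|_{U(\mathfrak g)}$ are, up to sign, $(q/H)f_1$, $\sigma f_1$ and $\sigma f_2$, composed with $S_\lambda(\pi)$. We have $\max(|q|/H,\sigma)\asymp1$. So the largest minors of orders $1$, $2$ and $3$ are $\asymp1$, $\asymp\sigma$ and $0$, respectively. Thus
$$\mathcal C_Q(U)\asymp H^EQ^{u-6E}\max(1,\sigma Q^u).\tag{17}$$

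Now let $W=W'\oplus U$, where $U$ is the top part, possibly zero, and $W'\ne0$. By (15) and compactness of the unit spheres in the $M_{\lambda'}\otimes\mathbb R$, some coordinate $j$ vanishing on $\mathfrak z$ has $\omega_{\{j\}}(W')\gg1$. The row $j$ vanishes on $U(\mathfrak g)$. Adjoining it to the nonzero minors of $T_U$ gives block triangular minors of $T_W$, so $J(T_W)\gg Q^\alpha J(T_U)$. Since $4E-6\ge2k^5+1$, we get
$$\mathcal C_Q(W)\gg Q^{\alpha-2k^5}\mathcal C_Q(U)\ge Q\,\mathcal C_Q(U)\qquad\text{if }u\ge4E.\tag{18}$$

### Proof of Theorem 2

By (14), we must show that almost surely
$$\alpha(X)+6=\max\{4E,\ 6E/(1+E/\tau)\}.$$

If $u<4E$, then (16) tends to zero. Suppose instead that $u<6E/(1+E/t)$ for some $0<t<\tau$. There are infinitely many primitive vectors with $\sigma\le H^{-t}$. For these take $Q^u=H^t$. Then (17) is $\ll Q^{u(1+E/t)-6E}$, which tends to zero. In both cases Lemma 5(i) shows that (1) fails for every $X$. This gives the lower bound.

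For the upper bound, first let $\tau<\infty$. Take $t>\max(\tau,2E)$ and $u=6E/(1+E/t)\ge4E$. We have $\sigma\gg H^{-t}$, so
$$\max(1,\sigma Q^u)\ge(\sigma Q^u)^{E/t}\gg H^{-E}Q^{uE/t}.$$
Hence (16), (17) and (18) give $\mathcal C_Q(W)\gg1$ for all $W$. If $\tau=\infty$, the same conclusion is immediate with $u=6E$. Proposition 6, Borel–Cantelli and Lemma 5(ii) now give $\alpha(X)+6\le u$ almost everywhere. Letting $t$ decrease to $\max(\tau,2E)$ finishes the proof. ∎

In an exact pair, $\dim F\ge2$ if $U_\lambda$ is a line, and $\dim F\ge3$ if $U_\lambda=\mathbb R^2$. So exact pairs, which correspond to the invariant rational pencils of [2], contribute only $4E+O(k^5)$ to (2). This is the prediction $1/3$ mentioned in the introduction.

### Proof of Theorem 3(b)

Define $\theta$ by the partial quotients $a_{j+1}=\lceil\exp((\log q_j)^{3/2})\rceil$, where the $q_j$ are the denominators of the convergents. Then $\log q_{j+1}/\log q_j\to\infty$, so $\tau=\infty$. For $q_j\le|q|<q_{j+1}$ we have $|p-\theta q|\ge1/(2q_{j+1})$. Hence $\sigma\gg\exp(-(\log H)^2)$ for all primitive vectors.

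Take the critical value $u=6E$. If $\log H\ge\sqrt{\log Q}$, then (17) is $\gg\exp\sqrt{\log Q}$. Otherwise $\sigma\gg Q^{-1}$, and (17) is $\gg Q$. With (16) and (18), this gives
$$\mathcal C_Q(W)\gg\exp\sqrt{\log Q}\qquad(W\ne0).$$
By Proposition 6,
$$\operatorname{Leb}\{X\in B:\operatorname{sys}(X,2^j)<1\}\ll_B\exp(-c\sqrt j)$$
for some $c>0$. This is summable in $j$. By Borel–Cantelli and Lemma 5(ii) with $C=0$, almost every $X$ satisfies (1) with $\alpha=6E-6$. Now apply (14). ∎

## 7. Proof of Theorem 3(a)

Use a rational basis of $\mathfrak g$, so that $\mu$ is rational and all $b_i=1$. Rational groups are Diophantine [1], so $\alpha^*$ is finite. Let $k\ge n(n+1)$ be large enough for Theorem 4(ii), and put $\alpha=\alpha^*(k)$. By Remark 8 there is an exact pair $(W,F)$ with
$$\psi_W(k)=(s+\alpha)r,\qquad r=\dim F\ge1.$$

Let $\mathcal B_c$ be the closed set of $X$ satisfying (1) with constant $c$. By (14) and the Lebesgue density theorem, it suffices to show that no surjective $X\in\mathcal B_c$ is a density point of $\mathcal B_c$. Fix such an $X$. Constants may now depend on $X$, $W$ and $c$.

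Let $U$ be the top part of $W$. The map $Q^{-s-\alpha}T_W$ has rank at most $r$. As $Q\to\infty$, it converges to $\mu$ composed with the projection onto $U(\mathbb R^n)$. So $\mathcal C_Q(W)$ is bounded, and it tends to zero unless $\mu(U(\mathbb R^n))=F$. Lemma 5(i) therefore gives $\mu(U(\mathbb R^n))=F$, as well as $\operatorname{sys}(X,Q)\gg1$. By (3) and Minkowski's second theorem, the lattice $\Delta_k\cap W(\mathbb R^k)$ has covering radius $O(1)$ for $\|\cdot\|_{X,Q}$.

Choose $u_1,\dots,u_r\in U(\mathbb R^n)$ whose images under $\mu$ form a basis of $F$. Let $Z_0$ be a right inverse of $X$. Since $k\ge n(r+1)$, there are injective linear maps $Z_1,\dots,Z_r:\mathbb R^n\to\ker X$ with independent images. Choose $Y_1,\dots,Y_r:\mathbb R^k\to\mathbb R^n$ with $Y_jZ_j=\mathrm{id}$ and $Y_jZ_i=0$ for $0\le i\le r$, $i\ne j$. Put
$$X_y=X+\sum_jy_jY_j,\qquad v_0=\sum_j\frac{d}{dt}\Big|_{t=0}P(Z_0+tZ_j)u_j\in U(\mathbb R^k).$$
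Since $X_y(Z_0+tZ_j)=(1+ty_j)\,\mathrm{id}$, we have
$$\Phi_{X_y}v_0=s\sum_jy_j\,\mu(u_j).\tag{19}$$
As a function of $y$, this is a linear isomorphism $\mathbb R^r\to F$. In particular $\Phi_Xv_0=0$.

Let $R$ be a large constant. By the covering radius bound, there is $v\in\Delta_k\cap W(\mathbb R^k)$ with $\|v-RQ^sv_0\|_{X,Q}\ll1$, uniformly in $R$ and $Q$. Hence
$$|v|\ll_RQ,\qquad\|\Phi_Xv\|\ll Q^{-\alpha},\qquad (RQ^s)^{-1}v=v_0+O(1/R).$$
In particular $v\ne0$.

The map $y\mapsto(RQ^s)^{-1}\Phi_{X_y}v$ takes values in $F$. On the unit ball it is $O(1/R)$-close to (19) in the $C^1$ norm, and its value at $0$ is $O(Q^{-s-\alpha})$. Fix $R$ large enough. For large $Q$, the inverse function theorem then gives $y=O(Q^{-s-\alpha})$ with $\Phi_{X_y}v=0$.

If $\|X'-X_y\|\le c'Q^{-s-\alpha}$, then $\|\Phi_{X'}v\|\ll c'Q^{-\alpha}$. For a small $c'$ independent of $Q$, this forces $X'\notin\mathcal B_c$. So for every large $Q$, a ball of radius $c'Q^{-s-\alpha}$ at distance $O(Q^{-s-\alpha})$ from $X$ misses $\mathcal B_c$. Thus $X$ is not a density point. ∎
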